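\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\an}{{\rm an}}
\newcommand{\red}{{\rm red}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\prolim}[1]{\text{``}\lim\limits_{#1}\text{''}\,}

\begin{document}

\title[Non-archimedean Traverso--Swan]{A non-archimedean analytic analog of the Traverso--Swan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
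Kerz, Saito and Tamme proved that the Picard group of a smooth affinoid algebra is
pro-homotopy invariant. We show that, over any complete non-archimedean field, an affinoid
algebra $A$ has this property if and only if $A_\red$ is seminormal. For arbitrary $A$, all
line bundles on the relative unit polydisc become algebraic on one smaller polydisc. In higher
rank the seminormality criterion holds for curves and fails for surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a ring and let $t=(t_1,\ldots,t_n)$ with $n\ge 1$. By a theorem of Traverso
\cite{Tr} and Swan \cite{Sw} the map
\[
\Pic(A)\to \Pic(A[t])
\]
is bijective if and only if $A_\red$ is seminormal. For a reduced noetherian ring $A$ with
normalization $\tilde A$, being seminormal means that every $b\in\tilde A$ with $b^2,b^3\in A$
lies in $A$.

In this note we prove the analytic counterpart of this criterion. Fix a complete, non-trivially
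valued non-archimedean field $K$ and an element $\pi\in K$ with $0<|\pi|<1$. Let $A$ be an
affinoid $K$-algebra. Gerritzen \cite{Ge} observed that $\Pic(A)\to\Pic(A\langle t\rangle)$ can
fail to be bijective even if $A$ is smooth. Kerz, Saito and Tamme showed that this failure
disappears if one is allowed to shrink the disc \cite[Thm.~4]{KST}.

\begin{thm}[Kerz--Saito--Tamme]\label{thm.kst}
If $A$ is smooth and $n=1$, then $\Pic(A)\to\prolim{t\mapsto\pi t}\Pic(A\langle t\rangle)$ is a
pro-isomorphism.
\end{thm}

They also treated $K_0$ of regular algebras with a regular model over a discretely valued field
\cite[Thm.~6]{KST}. Sigloch \cite{Si} deduced from Theorem~\ref{thm.kst} that the Picard group of
a smooth rigid variety is invariant under the analytic affine line. Recently Dahlhausen and Zhou
\cite{DZ} proved pro-homotopy invariance of continuous $K$-theory for all smooth affinoid
algebras. These results concern regular rings. Our main theorem allows arbitrary singularities
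and identifies the exact hypothesis in Theorem~\ref{thm.kst}.

\begin{thm}\label{thm.main}
For an affinoid algebra $A/K$ and any $n\ge1$ the following are equivalent:
\begin{itemize}
\item[(i)] $A_\red$ is seminormal.
\item[(ii)] $\Pic(A)\to\prolim{t\mapsto\pi t}\Pic(A\langle t\rangle)$ is a pro-isomorphism.
\item[(iii)] $\Pic(A)\to\lim_{t\mapsto\pi t}\Pic(A\langle t\rangle)$ is an isomorphism.
\item[(iv)] $\Pic(A)\to\Pic((\A^n_A)^\an)$ is an isomorphism.
\end{itemize}
\end{thm}

There is no assumption on the characteristic or the value group of $K$, and $A_\red$ need not be
geometrically reduced. In particular (ii)--(iv) hold for every normal affinoid algebra.

\begin{cor}\label{cor.global}
If a rigid space $Y/K$ has an admissible covering by seminormal affinoids, then
$\Pic(Y)\to\Pic(Y\times\A^{n,\an})$ is an isomorphism.
\end{cor}

The amount of shrinking is governed by an additive invariant. Let $A$ be reduced and
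$X=\Sp(A)$. By a \emph{cochain} on $X$ we mean a family $f=(f_i)$ of functions $f_i\in\sO(U_i)$
on some finite affinoid covering $(U_i)$ of $X$. Using supremum norms we put
\[
|f|=\max_i|f_i|,\qquad |df|=\max_{i,j}|f_j-f_i|_{U_i\cap U_j},\qquad
\dist(f,A)=\inf_{a\in A}|f-a|.
\]
Let $\gamma(A)\in[1,\infty]$ be the infimum of the real numbers $\gamma\ge1$ such that
\[
\dist(f,A)\le\gamma\,|df|
\]
for all cochains $f$ on all coverings. By Tate's acyclicity theorem $\gamma(A)$ is finite if and
only if a power of $\pi$ kills $H^1(X,\sO^\circ)$, where $\sO^\circ$ is the sheaf of power bounded
functions. Bartenwerfer \cite{B1} proved this finiteness for smooth $A$.

\begin{thm}\label{thm.add}
A reduced affinoid algebra $A/K$ satisfies $\gamma(A)<\infty$ if and only if it is seminormal.
\end{thm}

Call a projective module over $A\langle t\rangle$ \emph{extended} if it is the base change of a
projective $A$-module, and \emph{algebraic} if it is the base change of a projective
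$A[t]$-module. For $c\in K$ with $|c|\le1$ let $c^*$ denote base change along $t\mapsto ct$. Let
$A^\sn$ be the seminormalization of $A_\red$. The next theorem says that, up to a fixed shrinking,
every failure of homotopy invariance is of algebraic origin.

\begin{thm}\label{thm.radius}
Let $A/K$ be any affinoid algebra and let $c\in K$ satisfy $|c|\le\gamma(A^\sn)^{-1}$. Then for
all $n$ and all $L\in\Pic(A\langle t\rangle)$ the module $c^*L$ is algebraic. It is extended if
$A_\red$ is seminormal.
\end{thm}

For seminormal $A$ this radius is the best possible one if $K$ has residue characteristic zero and
is not discretely valued, see Proposition~\ref{prop.sharp}.

It is natural to ask whether Theorem~\ref{thm.main} holds for the set $\Ve_r$ of isomorphism
classes of projective modules of rank $r$. This is so only up to dimension one.

\begin{thm}\label{thm.rank}
Let $n=1$ and $r\ge1$, and consider the map
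\begin{equation}\label{eq.vec}
\Ve_r(A)\to\prolim{t\mapsto\pi t}\Ve_r(A\langle t\rangle).
\end{equation}
\begin{itemize}
\item[(i)] If $\dim A\le1$, Theorem~\ref{thm.radius} holds for projective modules of rank $r$, and
\eqref{eq.vec} is a pro-isomorphism if and only if $A_\red$ is seminormal.
\item[(ii)] The algebra $A=K\langle x,y,z\rangle/(z(z-y^2+x^3))$ is seminormal, but \eqref{eq.vec}
is not a pro-isomorphism for any $r\ge2$, and neither is the corresponding map for $K_0$.
\end{itemize}
\end{thm}

The modules constructed for (ii) are algebraic. We do not decide whether the first assertion of
Theorem~\ref{thm.radius} holds in all ranks and dimensions, and we do not treat \eqref{eq.vec} for
smooth algebras of higher dimension, which is \cite[Question~3]{KST}.

The proof of Theorem~\ref{thm.kst} in \cite{KST} uses bounds for both $H^1(X,\sO^\circ)$ and
$H^2(X,\sO^\circ)$, obtained from \'etale maps to a polydisc and their discriminants. For singular
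$X$ an argument of this kind bounds $H^1$ only after multiplication by a function $\delta$ which
may have zeros. In Section~\ref{sec.add} we remove $\delta$. The tools are a maximum principle for
cochains and the fact that bounded sequences in $A$ modulo null sequences form a flat $A$-algebra
with reduced fibres. No resolution of singularities or alteration is needed. In
Section~\ref{sec.mult} we pass to multiplicative cocycles by a recursion on Taylor coefficients,
which avoids $H^2$. Theorems~\ref{thm.main}, \ref{thm.add} and~\ref{thm.radius} are proved in
Section~\ref{sec.pic}, and Theorem~\ref{thm.rank} in Section~\ref{sec.rank}.

\subsection*{Notations}
We write $|\cdot|$ for the supremum seminorm, $T_d=K\langle z_1,\ldots,z_d\rangle$ and
$\B^d=\Sp(T_d)$. Projective modules are finitely generated. The Berkovich spectrum \cite{Be} of an
affinoid space $X$ is $X^\an$, and $\sH(x)$ is the completed residue field of $x\in X^\an$. The
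Gauss point $\eta\in(\B^d)^\an$ satisfies $|h(\eta)|=|h|$ for $h\in T_d$.

We use the following facts from \cite{BGR} freely. If $A$ is a reduced affinoid algebra, then
$|\cdot|$ is a complete norm defining its topology, its affinoid subdomains are reduced, and
$\tilde A$ is finite over $A$. Finite modules over an affinoid algebra carry a canonical Banach
topology, for which all linear maps are continuous and strict with closed image. A series
$\sum u_\nu t^\nu\in A\langle t\rangle$ with $u_0=1$ is a unit if and only if $|u_\nu|<1$ for all
$\nu\ne0$.

\section{Bounds for additive cohomology}\label{sec.add}

In this section we show that $\gamma(A)$ is finite for seminormal $A$. The starting point is the
case of the polydisc \cite{B2}, \cite[Thm.~3.15]{vdP}, see also \cite[Thm.~13]{KST}.

\begin{thm}[Bartenwerfer, van der Put]\label{thm.disc}
For $r>0$ let $\sO(r)$ be the sheaf of functions of supremum norm $<r$. Then
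$H^1(\B^d,\sO(r))=0$.
\end{thm}

First \v Cech cohomology injects into sheaf cohomology. So for every cochain $f$ on $\B^d$ with
$|df|<r$ there is $h\in T_d$ with $|f-h|<r$.

\medskip

Up to and including Proposition~\ref{prop.denom} let $A$ be an affinoid integral domain and
$X=\Sp(A)$. Fix a Noether normalization $T=T_d\subset A$, with associated finite surjection
$\phi:X\to\B^d$. Let $F\subset E$ be the fraction fields, $N=[E:F]$, and let $q$ be the
inseparable degree. Let $\tau_1,\ldots,\tau_N$ be the $F$-embeddings of $E$ into an algebraic
closure of $F$, each listed $q$ times. For $u\in E$ let $\sigma_k(u)\in F$ be the $k$-th
elementary symmetric function of the $\tau_j(u)$. Up to sign these are the coefficients of the
characteristic polynomial of $u$. As $T$ is normal, $\sigma_k$ maps $A[1/s]$ to $T[1/s]$ for
$0\ne s\in T$.

For $y\in(\B^d)^\an$ with $s(y)\ne0$ and $u\in A[1/s]$ put $|u|_y=\max_{\phi(x)=y}|u(x)|$. For
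$u,u'\in A[1/s]$ we have
\begin{align}
|u|_y&=\max_{1\le k\le N}|\sigma_k(u)(y)|^{1/k},\label{eq.spec}\\
|\sigma_k(u)(y)-\sigma_k(u')(y)|&\le|u-u'|_y\,\max(|u|_y,|u'|_y)^{k-1}.\label{eq.lip}
\end{align}
Indeed, lift $y$ to a point $y'$ of the finite $T$-algebra generated by all $\tau_j(A)$. Then
$|\tau_j(u)(y')|\le|u|_y$ for all $u$ and $j$. This gives \eqref{eq.lip} and the inequality $\ge$
in \eqref{eq.spec}. The other inequality holds because $u$ is a root of its characteristic
polynomial.

\begin{lem}\label{lem.straight}
Let $f$ be a cochain on $X$ and let $r>|df|$. There are a finite affinoid covering $(V_l)$ of
$\B^d$, functions $s_l\in T$ without zeros on $V_l$, and elements $g_l\in A[1/s_l]$, such that
the cochain $g=(g_l)$ on $(\phi^{-1}(V_l))$ satisfies $|f-g|<r$ on the common refinement. In
particular $|dg|<r$.
\end{lem}

\begin{proof}
Let $f=(f_i)$ be given on $(U_i)$ and fix $y\in(\B^d)^\an$. The fields $\sH(x)$ with $\phi(x)=y$
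are the residue fields of the finite $\sH(y)$-algebra $A\otimes_T\sH(y)$. So the fractions $a/s$
with $a\in A$, $s\in T$ and $s(y)\ne0$ have dense image in $\prod_{\phi(x)=y}\sH(x)$. Choose $a/s$
such that for each $x$ over $y$ we have $|(a/s-f_i)(x)|<r$ for one $i$ with $x\in U_i^\an$. As
$|df|<r$, this then holds for all such $i$. The compact set
\[
Z=\bigcup_i\{x\in U_i^\an\mid |(a-sf_i)(x)|\ge r|s(x)|\}
\]
therefore satisfies $y\notin\phi(Z)$. It contains the zeros of $s$ in $X^\an$. Take an affinoid
subdomain $V$ such that $V^\an$ is a neighborhood of $y$ disjoint from $\phi(Z)$, and use $a/s$ on
$\phi^{-1}(V)$. By compactness finitely many such $V$ cover $\B^d$.
\end{proof}

For a cochain $f=(f_i)$ let $|f|_\eta$ be the maximum of $|f_i(x)|$ over all $i$ and all
$x\in U_i^\an$ lying over $\eta$.

\begin{prop}[Maximum principle]\label{prop.max}
Every cochain $f$ on $X$ satisfies
\[
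|f|\le\max(|f|_\eta,|df|).
\]
\end{prop}

\begin{proof}
Let $r$ be larger than the right hand side and choose $g$ as in Lemma~\ref{lem.straight}. Then
$|dg|<r$ and $|g|_\eta<r$, and it suffices to show that $M=|g|$ is smaller than $r$. Assume
$M\ge r$. By \eqref{eq.lip} the cochain $\sigma_k(g)=(\sigma_k(g_l))$ on $\B^d$ satisfies
$|d\sigma_k(g)|<M^k$. Theorem~\ref{thm.disc} gives $h_k\in T$ with $|\sigma_k(g)-h_k|<M^k$. By
\eqref{eq.spec} the values of $\sigma_k(g)$ at $\eta$ have absolute value $<M^k$, so
$|h_k|=|h_k(\eta)|<M^k$. Hence $|\sigma_k(g)|<M^k$ for all $k$. Now \eqref{eq.spec} yields
$|g|<M$, a contradiction.
\end{proof}

For $q=1$ the next proposition rests on the classical discriminant argument, as does
\cite[Prop.~9]{KST}. To deal with inseparability we use the following form of the Hahn--Banach
theorem \cite[Thm.~3.16]{vR}. If a $K$-Banach space is of countable type, i.e.\ has a dense
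subspace of at most countable dimension, then a bounded linear form on a closed subspace extends
to the whole space with at most twice the norm.

\begin{prop}\label{prop.denom}
There are $\delta\in T\setminus\{0\}$ and $C>0$ such that $\dist(\delta f,A)\le C|df|$ for all
cochains $f$ on $X$.
\end{prop}

\begin{proof}
Let $\lambda$ be the sum of the distinct embeddings among the $\tau_j$. It is $F$-linear, and it
is non-zero by the linear independence of characters. Expanding the characteristic polynomial
gives $\lambda(u)^q=\sigma_q(u)$. In particular $\sigma_q$ is additive and
$\lambda(A)\subset T^{1/q}$. Choose a basis $e_1,\ldots,e_N\in A$ of $E/F$ with $|e_i|\le1$. Then
\[
\Lambda:E\to(F^{1/q})^N,\qquad u\mapsto(\lambda(e_iu))_i
\]
is $F$-linear and injective. We give the target the maximum norm for the unique extension of the
Gauss norm to $F^{1/q}$.

We have $T^{1/q}=K^{1/q}\langle z^{1/q}\rangle$. So the normed $T$-module $(T^{1/q})^N$ is the
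module $W\langle z\rangle$ of restricted power series with coefficients in the $K$-Banach space
$W=(K^{1/q})^{Nq^d}$. A bounded $K$-linear form $\ell$ on a closed subspace $W'\subset W$ induces,
coefficientwise, a $T$-linear map $\ell:W'\langle z\rangle\to T$. This map and its $F$-linear
extension $F\otimes_TW'\langle z\rangle\to F$ are bounded by $\|\ell\|$.

Let $W_0\subset W$ be the closed span of the coefficients of $\Lambda(e_1),\ldots,\Lambda(e_N)$.
It is of countable type, so its bounded linear forms $\ell$ separate points. As $\Lambda$ is
injective, the vectors $(\ell(\Lambda e_j))_j$ satisfy no common non-trivial linear relation, so
they span $F^N$. Fix forms $\ell_1,\ldots,\ell_N$ on $W_0$ with
\[
\delta:=\det(\ell_k(\Lambda e_j))_{k,j}\ne0.
\]

Now let $f$ be a cochain, let $r>|df|$, and choose $g$ as in Lemma~\ref{lem.straight}. By
additivity of $\sigma_q$ and \eqref{eq.spec} we have $|d\sigma_q(e_ig)|<r^q$. So
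Theorem~\ref{thm.disc} gives $h_i\in T$ with $|\sigma_q(e_ig)-h_i|<r^q$. Pick $l$ with
$\eta\in V_l^\an$ and write $g_l=\sum_jc_je_j$ with $c_j\in F$. Then
$w=(h_i^{1/q})_i\in W\langle z\rangle$ satisfies $|\Lambda(g_l)-w|<r$. Extend the $\ell_k$, with
at most twice the norm, to the closed span of $W_0$ and the coefficients of $w$. We get
\[
\Bigl|\sum_jc_j\,\ell_k(\Lambda e_j)-\ell_k(w)\Bigr|\le2\|\ell_k\|\,r,\qquad\ell_k(w)\in T.
\]
Multiplying by the adjugate matrix we find $a_j\in T$ with $|\delta c_j-a_j|\le Cr$, where
$C\ge|\delta|$ is independent of $f$ and $r$. Put $a=\sum_ja_je_j\in A$. Then
$|\delta f-a|_\eta\le Cr$ and $|d(\delta f-a)|\le Cr$. So $|\delta f-a|\le Cr$ by
Proposition~\ref{prop.max}.
\end{proof}

Now let $A$ be any reduced affinoid algebra. For a finite $A$-module $M$ put
\[
M_\infty=\{\text{bounded sequences in }M\}/\{\text{null sequences in }M\}.
\]

\begin{lem}\label{lem.flat}
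The $A$-algebra $A_\infty$ is flat and $M_\infty=M\otimes_AA_\infty$. If $B$ is a reduced finite
$A$-algebra, then $B_\infty$ is reduced.
\end{lem}

\begin{proof}
Linear maps of finite modules are strict. So bounded sequences and null sequences define exact
functors, and $M\mapsto M_\infty$ is exact. Applying it to a finite presentation of $M$ gives
$M_\infty=M\otimes_AA_\infty$, and flatness follows. The last claim holds because the topology of
$B$ is defined by the power-multiplicative norm $|\cdot|$.
\end{proof}

We call a sequence $f=(f_m)_{m\ge1}$ of cochains on $\Sp(A)$, on varying coverings, \emph{almost
closed} if $|f_m|$ is bounded and $|df_m|\to0$. Powers and pullbacks of such a sequence are almost
closed. We say that $a=(a_m)\in A_\infty$ \emph{represents} $f$ if $|f_m-a_m|\to0$. There is at
most one such $a$. If $A$ is a domain, Proposition~\ref{prop.denom} shows that $\delta f$ is
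represented for every almost closed $f$.

\begin{prop}\label{prop.normal}
If $A$ is normal, every almost closed sequence $f$ is represented.
\end{prop}

\begin{proof}
We may assume that $A$ is a domain. For $k\ge1$ let $a^{(k)}\in A_\infty$ represent $\delta f^k$,
and put $a=a^{(1)}$. By uniqueness of representatives
\begin{equation}\label{eq.powers}
a^k=\delta^{k-1}a^{(k)}.
\end{equation}
We claim that $a\in\delta A_\infty$. As $A$ is normal, $A/\delta A$ embeds into the finite product
of the $A_\fp/\delta A_\fp$ for the height one primes $\fp$ containing $\delta$. By flatness it
suffices to show $a\in\delta R$ for $R=A_\fp\otimes_AA_\infty$.

Let $\varpi$ be a uniformizer of $A_\fp$ and let $e$ be the valuation of $\delta$. By
Lemma~\ref{lem.flat} the element $\varpi$ is a non-zero-divisor in $R$, and $R/\varpi R$ is
reduced, being a localization of $(A/\fp)_\infty$. Suppose $a=\varpi^ja'$ with $a'\in R$ and
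$0\le j<e$. Take $k=e+1$ in \eqref{eq.powers}. Since $jk<e(k-1)$ we get $a'^k\in\varpi R$, hence
$a'\in\varpi R$. The claim follows by induction on $j$.

Write $a=\delta b$ with $b=(b_m)\in A_\infty$. As $\delta\in T$ we have
\[
|\delta|\cdot|f_m-b_m|_\eta=|\delta f_m-\delta b_m|_\eta\to0.
\]
So $b$ represents $f$ by Proposition~\ref{prop.max}.
\end{proof}

The passage to seminormal rings follows Traverso's description of them by successive gluings
\cite{Tr}.

\begin{prop}\label{prop.sn}
If $A$ is seminormal, every almost closed sequence $f$ is represented, and $\gamma(A)<\infty$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop.normal} the pullback of $f$ to $\Sp(\tilde A)$ is represented by some
$b\in\tilde A_\infty$. This pullback preserves supremum norms, so we have to show
$b\in A_\infty$. Among the rings $A\subset B\subset\tilde A$ with $b\in B_\infty$ choose one whose
conductor $\fc=\operatorname{Ann}_A(B/A)$ is maximal. Then $b$ represents the pullback of $f$ to
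$\Sp(B)$. Assume $B\ne A$.

The ideal $\fc$ is radical in $B$. Indeed, if $u\in B$ and $u^2\in\fc$, then $(uv)^2$ and $(uv)^3$
lie in $A$ for all $v\in B$, so $uB\subset A$. Let $\fp\subset A$ be a minimal prime over $\fc$,
and let $J$ be the radical of $\fp B$ in $B$. Then $\fc_\fp=\fp A_\fp$ is a radical ideal of
$B_\fp$, so $J_\fp\subset\fc_\fp\subset A_\fp$. Thus the map
\[
\rho:B\to(B/A)_\fp
\]
kills both $A$ and $J$.

Apply Proposition~\ref{prop.denom} to the domain $A/\fp$. We find $\delta\in A\setminus\fp$ and
$a\in A_\infty$ such that $a$ represents $\delta f$ on $\Sp(A/\fp)$. On the reduced space
$\Sp(B/J)$ both $a$ and $\delta b$ represent $\delta f$, so $\delta b-a\in J_\infty$. Since
$\delta$ acts invertibly on $(B/A)_\fp$, it follows that $\rho\otimes_AA_\infty$ kills $b$. By
flatness $b\in B'_\infty$ for $B'=\ker(\rho)$. But $B'$ is a ring between $A$ and $B$ with
$(B'/A)_\fp=0$, so its conductor strictly contains $\fc$. This contradiction proves the first
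assertion.

If $\gamma(A)=\infty$, there are cochains $f_m$ with $\dist(f_m,A)>m|df_m|$. After scaling by
powers of $\pi$ and subtracting elements of $A$ we may assume $|\pi|<\dist(f_m,A)\le1$ and
$|f_m|\le2$. Then $(f_m)$ is almost closed and not represented, which is impossible.
\end{proof}

\section{Trivialization of multiplicative cocycles}\label{sec.mult}

In this section $A$ is reduced and $X=\Sp(A)$. The first lemma is of a type familiar from
\cite{vdP}. We give a direct proof.

\begin{lem}\label{lem.local}
For $L\in\Pic(A\langle t\rangle)$ there is a finite affinoid covering $(U_i)$ of $X$ such that $L$
is trivial on each $U_i\times\B^n$.
\end{lem}

\begin{proof}
Let $x\in X^\an$. The ring $\sH(x)\langle t\rangle$ is factorial, so over it $L$ and $L^{-1}$ have
generators with product $1$. The fractions $u/h$ with $u\in A\langle t\rangle$, $h\in A$ and
$h(x)\ne0$ have dense image in this ring. Approximating the two generators and clearing
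denominators, we find $s\in L$, $s'\in L^{-1}$ and $h\in A$ such that
\[
ss'-h=\sum_\nu c_\nu t^\nu,\qquad|c_\nu(x)|<|h(x)|\ \text{ for all }\nu.
\]
Since $c_\nu\to0$, these inequalities hold simultaneously on an affinoid neighborhood $U$ of $x$.
Then $ss'$ is a unit on $U\times\B^n$, so $s$ generates $L$ there. We conclude by compactness of
$X^\an$.
\end{proof}

\begin{prop}\label{prop.mult}
Assume that $\gamma=\gamma(A)$ is finite and let $|c|\le\gamma^{-1}$. Then $c^*L$ is extended for
every $L\in\Pic(A\langle t\rangle)$.
\end{prop}

\begin{proof}
After twisting by an element of $\Pic(A)$ we may assume that $L$ is trivialized along $t=0$.
Choose $(U_i)$ as in Lemma~\ref{lem.local} and generators $s_i$ on $U_i\times\B^n$ which extend
this trivialization. Write $s_i=u_{ij}s_j$ with $u_{ij}=\sum_\mu u_{ij,\mu}t^\mu$, so that
$u_{ij,0}=1$. The numbers $w_\mu=\max_{i,j}|u_{ij,\mu}|$ for $\mu\ne0$ are smaller than $1$ and
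tend to zero. So we can choose $\gamma'>\gamma$ with $\max_{\mu\ne0}\gamma'w_\mu/\gamma<1$.

We construct formal series $v_i=\sum_\nu v_{i,\nu}t^\nu$ over $\sO(U_i)$ with $v_{i,0}=1$ and
$v_j=u_{ij}v_i$, such that the cochains $v_\nu=(v_{i,\nu})_i$ satisfy
\begin{equation}\label{eq.rec}
|v_\nu|\le\gamma'\max_{0\ne\mu\le\nu}w_\mu\,|v_{\nu-\mu}|\qquad(\nu\ne0).
\end{equation}
Suppose that their parts $v'_i$ of degree $<m$ have been found, so that
$e_{ij}=u_{ij}v'_i-v'_j$ vanishes modulo $(t)^m$. We have $e_{ik}=u_{jk}e_{ij}+e_{jk}$. Hence for
$|\nu|=m$ the coefficients
\[
e_{ij,\nu}=\sum_{0\ne\mu\le\nu}u_{ij,\mu}\,v_{i,\nu-\mu}
\]
form an additive cocycle. By Tate's acyclicity theorem and the definition of $\gamma$ we can solve
$v_{j,\nu}-v_{i,\nu}=e_{ij,\nu}$ with the bound \eqref{eq.rec}. This completes the construction.

Iterating \eqref{eq.rec} and using $|c|\le\gamma^{-1}\le1$ we obtain, for $\nu\neq 0$,
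\[
|c^{|\nu|}v_\nu|\le\max_{\nu=\mu_1+\cdots+\mu_k}\ \prod_{l=1}^k\frac{\gamma'w_{\mu_l}}{\gamma},
\]
where all $\mu_l$ are non-zero. The right hand side is smaller than $1$. It tends to zero for
$|\nu|\to\infty$, because then either $k$ or one of the $|\mu_l|$ is large. So $v_i(ct)$ is a unit
in $\sO(U_i)\langle t\rangle$, and the sections $v_i(ct)\,c^*s_i$ glue to a generator of $c^*L$.
\end{proof}

In residue characteristic zero the exponential function, used as in \cite{Ge}, gives a converse.

\begin{prop}\label{prop.sharp}
Assume that $K$ has residue characteristic zero and is not discretely valued. If $0<|c|\le1$ and
$c^*L$ is extended for all $L\in\Pic(A\langle t\rangle)$, then $\gamma(A)\le|c|^{-1}$.
\end{prop}

\begin{proof}
Let $f$ be a cochain with $|df|<1$. The cocycle $u_{ij}=\exp((f_j-f_i)t_1)$ defines a line bundle
$L$ which is trivial along $t=0$. So $c^*L$ is trivial, and there are units
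$v_i\in\sO(U_i)\langle t\rangle$ with $v_j=u_{ij}(ct)v_i$. We may normalize $v_i(0)=1$. The
coefficients of $t_1$ in the $v_i$ form a cochain $b$ with $|b|<1$ and $cf-b\in A$. Thus
$\dist(f,A)<|c|^{-1}$. Since $|K^\times|$ is dense in $\mathbb R_{>0}$, the claim follows by
scaling.
\end{proof}

\section{\texorpdfstring{$\Pic$}{Pic} and seminormality}\label{sec.pic}

Let $A$ be a reduced affinoid algebra and let $b\in\tilde A\setminus A$ satisfy $b^2,b^3\in A$. Put
$B=A+Ab$ and $I=b^2B$. Then $B$ is a ring and $I$ is an ideal of both $A$ and $B$. Let $R$ be one
of the flat $A$-algebras $A[t]$ and $A\langle t\rangle$, and put $R_B=R\otimes_AB$, which is $B[t]$
or $B\langle t\rangle$. The inclusion $R/IR\subset R_B/IR_B$ is an isomorphism modulo nilpotents,
so it induces an isomorphism of Picard groups. The sequence of units and Picard groups of a Milnor
square \cite[Thm.~I.3.10]{W} therefore gives an exact sequence
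\begin{equation}\label{eq.milnor}
R_B^\times\times(R/IR)^\times\to(R_B/IR_B)^\times\xrightarrow{\partial}\Pic(R)\to\Pic(R_B)\to0,
\end{equation}
which is natural in $R$. The module $\partial(1+bt_1)$ over $A[t]$ is Schanuel's example, see
\cite{Sw}.

\begin{lem}\label{lem.elem}
\mbox{}
\begin{itemize}
\item[(i)] If $L\in\Pic(A\langle t\rangle)$ becomes algebraic over $B\langle t\rangle$, then $L$ is
algebraic.
\item[(ii)] For $c\in K$ of sufficiently large absolute value, $\partial(1+cbt_1)$ is non-trivial
in $\Pic(A\langle t\rangle)$.
\end{itemize}
\end{lem}

\begin{proof}
(i): By \eqref{eq.milnor} the map $\Pic(A[t])\to\Pic(B[t])$ is surjective. So we may assume that
$L$ becomes trivial over $B\langle t\rangle$. Then $L=\partial(w_0+bw_1)$ with
$w_0,w_1\in A\langle t\rangle$. As $b^2\in I$, the element $w_0$ is a unit of
$(A/I)\langle t\rangle$. Hence $L=\partial(1+bh)$ for some $h\in A\langle t\rangle$. Write
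$h=h_0+h_1$ with $h_0\in A[t]$ and $|bh_1|<1$. We have
\[
1+bh\equiv(1+bh_0)(1+bh_1)\pmod{IB\langle t\rangle},
\]
and $1+bh_1$ is a unit of $B\langle t\rangle$. So $L=\partial(1+bh_0)$ is algebraic.

\medskip

(ii): If the class is trivial, then $1+cbt_1=vw$ in $(B/I)\langle t\rangle$ with
$v\in B\langle t\rangle^\times$ and $w\in(A/I)\langle t\rangle^\times$. Dividing by the constant
terms we may assume $v(0)=w(0)=1$. The coefficient $v_1$ of $t_1$ in $v$ then satisfies $|v_1|<1$
and $cb-v_1\in A$. So $|c|\inf_{a\in A}|b-a|<1$. The infimum is positive because $A$ is closed in
the reduced algebra $B$, so this bounds $|c|$.
\end{proof}

Nilpotents do not affect the Picard groups of $A$, $A[t]$ and $A\langle t\rangle$. The same holds
for the quasi-Stein space $(\A^n_A)^\an$, on which coherent sheaves have no higher cohomology
\cite[Satz~2.4]{Ki}. So in the following proofs we assume that $A$ is reduced.

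\begin{proof}[Proof of Theorem~\ref{thm.radius}]
By Propositions~\ref{prop.sn} and~\ref{prop.mult} the module $c^*L$ becomes extended over
$A^\sn\langle t\rangle$. This proves the second assertion. As $\tilde A$ is finite over $A$, the
ring $A^\sn$ is obtained from $A$ by finitely many extensions of the form $A\subset B$ considered
above \cite[\S2]{Sw}. The first assertion follows by applying Lemma~\ref{lem.elem}(i) to each of
them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The maps in (ii)--(iv) are split by restriction to $t=0$. So (i) implies (ii) by
Propositions~\ref{prop.sn} and~\ref{prop.mult}, with $c$ a large power of $\pi$. Clearly (ii)
implies (iii).

For the implication from (iii) to (iv) we argue as in the proof of \cite[Cor.~5]{KST}. Let
$X=\Sp(A)$ and let $D_m$ be the closed polydisc of radius $|\pi|^{-m}$. Let $L$ be a line bundle on
$X\times\A^{n,\an}$ which is trivialized along $t=0$. By (iii) the trivialization extends to a
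generator $s_m$ on $X\times D_m$ for each $m\ge0$. A unit $u$ on $X\times D_m$ with constant term
$1$ satisfies
\begin{equation}\label{eq.schwarz}
|u-1|_{X\times D_k}<|\pi|^{m-k}\qquad(k\le m).
\end{equation}
Applying this to $s_{m+1}/s_m$ we see that the $s_m$ converge on each $X\times D_k$ to a generator.
These limits are compatible, so $L$ is trivial.

Finally, assume that $A$ is not seminormal and choose $b$ as above. The analytification of
$\partial(1+bt_1)\in\Pic(A[t])$ is trivial along $t=0$. Its restriction to $X\times D_m$ is
$\partial(1+\pi^{-m}bt_1)$ after rescaling, and this is non-trivial for large $m$ by
Lemma~\ref{lem.elem}(ii). So (iv) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.add}]
One direction is Proposition~\ref{prop.sn}. If $\gamma(A)$ is finite, then
Proposition~\ref{prop.mult} gives condition (ii) of Theorem~\ref{thm.main}, so $A$ is seminormal.
\end{proof}

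\begin{proof}[Proof of Corollary~\ref{cor.global}]
Let $L$ be a line bundle on $Y\times\A^{n,\an}$ which is trivialized along $t=0$. By
Theorem~\ref{thm.main} the trivialization extends to $U\times\A^{n,\an}$ for each member $U$ of the
covering. By \eqref{eq.schwarz} such an extension is unique over any reduced affinoid. Hence the
extensions glue.
\end{proof}

\section{Modules of higher rank}\label{sec.rank}

In this section $t$ is a single variable.

\begin{proof}[Proof of Theorem~\ref{thm.rank}(i)]
We show that $P\in\Ve_r(A\langle t\rangle)$ is algebraic, respectively extended, as soon as
$\det P$ is. Since $\det:\Ve_r\to\Pic$ is naturally split, the assertions then follow from
Theorems~\ref{thm.main} and~\ref{thm.radius}.

Let $S$ be the set of monic polynomials in $K[t]$ with coefficients of absolute value $\le1$. Every
maximal ideal of $A\langle t\rangle$ contains an element of $S$, namely the minimal polynomial of
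$t$ in its residue field. So $S^{-1}A\langle t\rangle$ has dimension at most one. Let
$L\in\Pic(A[t])$ induce $\det P$ and put $Q=L\oplus A[t]^{r-1}$. By Serre's splitting theorem
\cite[Thm.~I.2.3]{W} there is $g\in S$ such that $P$ and $Q$ become isomorphic over
$A\langle t\rangle[1/g]$.

The flat map $A[t]\to A\langle t\rangle$ is an isomorphism modulo $g$ by Weierstra\ss\ division. So
formal gluing \cite[Tag~05ES]{St} yields a projective $A[t]$-module $P'$ which induces $P$ and
satisfies $P'[1/g]\cong Q[1/g]$. If $L$ comes from $A$, then $P'$ is free locally on $A$ by
Horrocks' theorem, and it comes from $A$ by Quillen's patching theorem \cite[Ch.~IV, V]{La}.
\end{proof}

\begin{lem}\label{lem.sk1}
We have $K_1(T_d)=T_d^\times$ for all $d\ge0$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. A class $\alpha\in K_1(T_d)$ of determinant
$1$ vanishes over $T_d[1/w]$ for some $w\ne0$. After an automorphism of $T_d$ we may assume that
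$w\in T_{d-1}[z_d]$ is a Weierstra\ss\ polynomial. By the localization sequence $\alpha$ comes from
$G_1(T_d/w)=G_1(T_{d-1}[z_d]/w)$. By flat base change it therefore comes from
$K_1(T_{d-1}[z_d])=K_1(T_{d-1})$. So $\alpha$ is the class of a unit, and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rank}(ii)]
Put $B=K\langle x,y\rangle$ and $D=K\langle u\rangle$. We identify $C=B/(y^2-x^3)$ with $K+u^2D$ by
$x=u^2$ and $y=u^3$. Then $A=B\times_CB$ and $\tilde A=B\times B$. Two elements of the domain $C$
with equal squares and equal cubes are equal, so $A$ is seminormal.

We use the classical relation between $SK_1$ of a cusp and $K_2$ of dual numbers, compare
\cite{Kr}. The Dennis--Stein symbol $\langle u,t\rangle\in K_2(K[u,t]/u^2)$ is given by the word
\[
x_{21}(-t\epsilon^{-1})\,x_{12}(-u)\,x_{21}(t)\,x_{12}(\epsilon^{-1}u)\,h_{12}(\epsilon)^{-1},
\qquad\epsilon=1-ut,
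\]
in the Steinberg generators $x_{12}$ and $x_{21}$, see \cite[III.5.11]{W}. Lift this word to
$K[u,t]$ by replacing $\epsilon^{-1}$ with $1+ut$ throughout, also inside $h_{12}(\epsilon)$. Let
$g(t)\in SL_2(K[u,t])$ be the resulting matrix. Then $g(0)=1$ and $g\equiv1$ modulo $u^2$, so
$g\in SL_2(C[t])$. For $c\in K$ let $P_c\in\Ve_2(A\langle t\rangle)$ be obtained by Milnor patching
of two copies of $B\langle t\rangle^2$ along $g(ct)$. It is free along $t=0$, and
$\pi^*P_c=P_{\pi c}$. So it suffices to show that $P_c$ is stably free only if $|c|\le1$.

Assume that $P_c$ is stably free. By the Mayer--Vietoris sequence \cite[Thm.~III.2.6]{W} the class
of $g(ct)$ in $K_1(C\langle t\rangle)$ comes from $K_1(B\langle t\rangle)$. It has determinant $1$,
so it is trivial by Lemma~\ref{lem.sk1}. As $C\langle t\rangle\to K\langle t\rangle$ splits, the
class of $g(ct)$ is already trivial in the relative group
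$K_1(C\langle t\rangle,u^2D\langle t\rangle)$. Hence it is trivial in
$K_1(D\langle t\rangle,u^2D\langle t\rangle)$. By construction this last class is the boundary of
$\langle u,ct\rangle\in K_2(D\langle t\rangle/u^2)$. So $\langle u,ct\rangle$ lifts to an element
$\theta\in K_2(D\langle t\rangle)$ by \cite[Thm.~III.5.7.1]{W}.

Consider the natural homomorphism $\dlog:K_2(R)\to\Omega^2_R$ for commutative rings $R$. It sends
a Steinberg symbol $\{a,b\}$ to $da\wedge db/(ab)$ and a Dennis--Stein symbol $\langle a,b\rangle$
to $\pm\,da\wedge db/(1-ab)$. Let $\omega\in D\langle t\rangle$ be the value of $\dlog\theta$ on
$\partial_u\wedge\partial_t$. Over the fraction field of $D\langle t\rangle$ the element $\theta$
is a product of Steinberg symbols. The derivations $\partial_u$ and $\partial_t$ do not increase
the Gauss norm on this field, so $|\omega|\le1$. On the other hand they induce derivations
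$D\langle t\rangle/u^2\to K\langle t\rangle$. So $\omega$ modulo $u$ can be computed from
$\langle u,ct\rangle$, and it equals $\pm c$. Hence $|c|\le1$.
\end{proof}

\end{document}
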